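\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\bt}{\mathbf t}
\newcommand{\np}{\nabla\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Averages over rough convex hypersurfaces]{Near Optimal $L^p\to L^q$ Estimates for Averages Over Rough Convex Hypersurfaces in $\R^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

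\begin{abstract}
We prove $L^p\to L^q$ estimates for averages over convex graphs in every dimension, with constants that involve neither smoothness nor a multiplicity bound. If the gradient is quasiconformal, the affine averaging operator is bounded on all of Littman's triangle except possibly one vertex, however the curvature oscillates. If the Monge--Amp\`ere measure is doubling, we characterize the $L^p\to L^{p'}$ estimates for the Euclidean averaging operator, endpoint included.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, let $\varphi:\R^n\to\R$ be convex, and put $\gamma(t):=(t,\varphi(t))$, $\omega:=\det D^2\varphi$ and $U:=[-1,1]^n$. This article concerns the Euclidean and affine averaging operators
\[
\cT_Gf(x):=\int_Gf(x-\gamma(t))\,dt,\qquad
\cA f(x):=\int_Uf(x-\gamma(t))\,\omega(t)^{\frac1{n+2}}\,dt,
\]
where $x\in\R^{n+1}$ and $G\subset\R^n$. Let $\Delta$ be the closed triangle with vertices $(0,0)$, $(1,1)$ and $P:=(\frac{n+1}{n+2},\frac1{n+2})$. For smooth $\varphi$ with $\omega>0$, Littman \cite{Lit} showed that $\cT_U$ maps $L^p$ to $L^q$ exactly when $(\frac1p,\frac1q)\in\Delta$.

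When the curvature may degenerate, Oberlin \cite{Obe} proved the estimate at $P$ for $\cA$ on characteristic functions, and Gressman \cite{Gre} proved it on all of $L^p$. Their constants depend on a multiplicity, roughly the number of points in which $n+1$ translates of the surface meet transversally. Applied on the level sets of $\omega$, this theorem is a main input in the work of Dendrinos and Zimmermann \cite{DZ}. It is also central to Schwend's determination \cite{Sch} of the restricted weak type range of $\cT_U$ for mixed homogeneous polynomials in two variables. Smooth convex hypersurfaces of finite type were treated by Iosevich, Sawyer and Seeger \cite{ISS} using Fourier decay. For arbitrary convex hypersurfaces, Brandolini, Greenleaf and Travaglini \cite{BGT} obtained the estimate at $P$ after averaging over rotations.

For a single hypersurface, both methods require more than curvature. Small $C^2$ perturbations of the paraboloid can have arbitrarily large multiplicity, and the Fourier transform of a rough convex surface can decay too slowly (Remark \ref{R:decay}). It is natural to ask whether convexity alone is enough. We do not settle this question in full. We treat two classes defined by scale-invariant conditions on the shape of the graph, in which neither the multiplicity nor any higher derivative is controlled.

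\begin{definition}
We call $\varphi\in C^2(\R^n)$ \emph{$\Lambda$-quasiconformal} if at each point the eigenvalues of $D^2\varphi$ are positive and their ratios are at most $\Lambda$.

For strictly convex $\varphi\in C^1(\R^n)$, put
\[
D(t,u):=\varphi(u)-\varphi(t)-\np(t)\cdot(u-t),\qquad S_\eta(t):=\{u:D(t,u)<\eta\}.
\]
The sets $S_\eta(t)$ are the \emph{sections} of $\varphi$. We call $\varphi$ \emph{$K$-balanced} if $D(t,u)\le KD(u,t)$ for all $t,u$.
\end{definition}

\begin{theorem}\label{T:affine}
Let $\varphi$ be $\Lambda$-quasiconformal. For every $(\frac1p,\frac1q)\in\Delta\setminus\{P\}$,
\[
\|\cA\|_{L^p\to L^q}\le C(n,\Lambda,p,q)\,\big(\diam\np(U)\big)^{\frac n{n+2}-\frac1p+\frac1q}.
\]
For $(\frac1p,\frac1q)\notin\Delta$, the operator $\cA$ is unbounded.
\end{theorem}

\begin{theorem}\label{T:euclid}
Let $\varphi$ be $K$-balanced, let $G\subset\R^n$ be Borel, let $\beta>0$, and put $p=\frac{2\beta+2}{2\beta+1}$. Suppose that
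\begin{equation}\label{E:knapp}
|S_\eta(t)|\le A\eta^\beta
\end{equation}
whenever $t\in G$ and $A\eta^\beta\le|G|$. Then $\|\cT_G\|_{L^p\to L^{p'}}\le C(n,K,\beta)A^{\frac1{\beta+1}}$.

Conversely, if $\cT_G$ is of restricted weak type $(p,p')$, then for some $A$, \eqref{E:knapp} holds for all sections contained in $G$. In particular, \eqref{E:knapp} characterizes the boundedness of $\cT_{\R^n}$ from $L^p$ to $L^{p'}$.
\end{theorem}

The proof of Theorem \ref{T:euclid} also gives an endpoint off the line of duality.

\begin{corollary}\label{C:sublevel}
Let $\varphi\in C^2(\R^n)$ be balanced, let $m>0$, and suppose that $|\{\omega\le\kappa\}|\le C\kappa^{1/m}$ for all $\kappa>0$. Then $\cT_{\R^n}$ is of restricted weak type $(\frac{n+2+m}{n+1},n+2+m)$.
\end{corollary}

For $n=2$ and $m=d_\omega$, these exponents are the first relevant vertex of \cite{Sch} in the case $T\le d_\omega$.

\begin{remark}
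Convex functions with quasiconformal gradient were studied by Kovalev and Maldonado \cite{KM}. For fixed $\Lambda$ they form a convex cone. Thus Theorem \ref{T:affine} applies uniformly to all finite sums $\sum_jc_j(\epsilon_j+|t-a_j|^2)^{m_j/2}$ with $c_j,\epsilon_j>0$ and $m_j$ in a fixed compact subset of $(1,\infty)$. The curvature of such a sum may be concentrated near an arbitrary finite set. We do not know whether the vertex $P$ can be included.
\end{remark}

\begin{remark}\label{R:decay}
Being balanced is equivalent to the engulfing property of sections, and to the doubling property of the Monge--Amp\`ere measure \cite{GH,FM}. We will not need these equivalences. Strictly convex polynomials are balanced, and so is any function whose Hessian is comparable to that of such a polynomial. One example is $|t|^2+(|t|^2-1)_+^2$. Along the vertical axis, the Fourier transform of its smoothly truncated graph measure decays no faster than $|\lambda|^{-2}$, whereas Littman's method needs $|\lambda|^{-n/2}$. For $n\ge5$, Theorem \ref{T:euclid} therefore gives more than Fourier decay does.
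\end{remark}

\section{Reformulation}

Write $\cT_G(E,F):=\langle\cT_G\chi_E,\chi_F\rangle$ for Borel sets $E,F\subset\R^{n+1}$ of finite positive measure. We will prove Theorem \ref{T:affine} in the following form.

\begin{theorem}\label{T:level}
Let $\varphi$ be $\Lambda$-quasiconformal with $\diam\np(U)=1$. Let $\kappa>0$, $U_\kappa:=\{t\in U:\omega(t)\ge\kappa\}$ and $I:=\cT_{U_\kappa}(E,F)$. Then for every $\epsilon\in(0,1)$,
\begin{equation}\label{E:level}
\kappa I^{n+2}\Big(\frac{\kappa I}{|E|}\Big)^\epsilon\le C(n,\Lambda,\epsilon)\,(|E||F|)^{n+1}.
\end{equation}
\end{theorem}

\begin{proposition}
Theorem \ref{T:level} implies the estimates in Theorem \ref{T:affine}.
\end{proposition}

\begin{proof}
Replacing $\varphi$ by $c\varphi$ multiplies the norm of $\cA$ by $c^{\frac n{n+2}-\frac1p+\frac1q}$, so we may assume $\diam\np(U)=1$. Let $\cA_j$ be the part of $\cA$ where $2^j\le\omega<2^{j+1}$. Since $\int_U\omega=|\np(U)|\lesssim1$, this set has measure $\lesssim\min(1,2^{-j})$. Hence $\|\cA_j\|_{L^1\to L^1}\lesssim2^{-|j|/(n+2)}$.

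By \eqref{E:level}, $\cA_j$ has restricted weak type norm $\lesssim_\epsilon2^{\epsilon|j|}$ at $(\frac{n+1+\epsilon}{n+2+\epsilon},\frac{1+\epsilon}{n+2+\epsilon})$. This point lies on the open segment from $P$ to $(1,1)$, and it tends to $P$ as $\epsilon\to0$. At any fixed point of that segment, the interpolated bounds are therefore summable in $j$ once $\epsilon$ is small. Marcinkiewicz interpolation gives the strong type on the segment. Duality, the trivial diagonal bounds and a further interpolation give the rest of $\Delta\setminus\{P\}$.
\end{proof}

Behind Theorem \ref{T:level} is an estimate at the vertex itself, in which a comparison of parallel chords replaces the multiplicity hypothesis. Define the \emph{turning} of the chord from $\gamma(t)$ to $\gamma(t+h)$ by
\[
b(t,h):=h\cdot\big(\np(t+h)-\np(t)\big)=D(t,t+h)+D(t+h,t).
\]

\begin{theorem}\label{T:chord}
Let $\varphi\in C^2(\R^n)$ be convex, let $G$ be a bounded Borel set on which $\omega\ge\kappa>0$, and let $H\ge1$. Suppose that $b(u,h)\le Hb(t,h)$ whenever $t,t+h,u,u+h\in G$ and $\gamma(t+h)-\gamma(t)=\gamma(u+h)-\gamma(u)$. Then
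\[
\kappa\,\cT_G(E,F)^{n+2}\le C_nH^n(|E||F|)^{n+1}.
\]
\end{theorem}

\section{Overview}

The argument of \cite{Obe}, like Christ's method of refinements \cite{Chr}, bounds the measure of a set from below by integrating a Jacobian. It uses $n+1$ translates of the surface through one point, and it must count the other points they share. Our version is two-sided. Given $y\in E$ and $x\in F$ with $x-y$ on the surface, we take $k$ further translates through $y$ and $n-k$ through $x$. On each side the gradient supplies the missing coordinates, so that injectivity can be deduced from the monotonicity of $\np$. The number $k$ is chosen by comparing the normals seen from $x$ with those seen from $y$. The two resulting inequalities contain a common unknown volume, which cancels in their product. This gives Theorem \ref{T:chord}.

For quasiconformal $\varphi$, pigeonholing provides the chord comparison down to a small scale, with a small loss. Below that scale we get injectivity by making part of the map locally constant. For a general convex function we know of no such pigeonholing, and this is why Theorem \ref{T:affine} has a hypothesis.

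Theorem \ref{T:euclid} has a separate proof. At each frequency we mollify $\varphi$ at a scale adapted to that frequency, a device familiar from wave equations with rough coefficients \cite{Smi}. The errors are not small on $L^2$. They are, however, dominated by a small multiple of an average of translates of the original measure, so positivity lets us absorb them.

\section{Outline}

Section \ref{S:lemmas} collects geometric facts, and Section \ref{S:nec} proves the necessary conditions. Section \ref{S:refine} contains the two-sided argument and the proof of Theorem \ref{T:chord}. Section \ref{S:decomp} proves Theorem \ref{T:level}. Sections \ref{S:major} and \ref{S:concl} treat balanced functions.

\section{Notation}

We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. The constants $C,c>0$ depend only on $n$, on whichever of $\Lambda,K,\beta$ appear in the hypotheses, and on any parameter shown as a subscript. Points of $\R^{n+1}$ are written $(t,v)$, and $\lambda$ is the frequency dual to $v$. We put $\ell_t(u):=\varphi(t)+\np(t)\cdot(u-t)$ and $B_\eta(t):=S_\eta(t)-t$. Empty determinants, and the measure of $\R^0$, are equal to $1$.

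\section{Geometric Lemmas}\label{S:lemmas}

\begin{lemma}\label{L:chords}
Let $\varphi\in C^1$ be convex, and suppose $\varphi(t+h)-\varphi(t)=\varphi(u+h)-\varphi(u)$. Then both $|h\cdot(\np(u)-\np(t))|$ and $|h\cdot(\np(u+h)-\np(t+h))|$ are at most $\max(b(t,h),b(u,h))$.
\end{lemma}

\begin{proof}
The two inner products equal $D(t,t+h)-D(u,u+h)$ and $D(u+h,u)-D(t+h,t)$, and $D\ge0$.
\end{proof}

\begin{lemma}\label{L:qc}
Let $\varphi$ be $\Lambda$-quasiconformal, and put $\sigma(t,r):=\max_{|h|\le r}|\np(t+h)-\np(t)|$. There is $C_0=C_0(n,\Lambda)\ge1$ such that for $h\ne0$ and $0<r\le R$,
\begin{gather}
0<|h|\,|\np(t+h)-\np(t)|\le\Lambda\,b(t,h),\qquad b(t,h)\approx|h|\,\sigma(t,|h|),\label{E:mono}\\
(r/R)^{C_0}\lesssim\sigma(t,r)/\sigma(t,R)\lesssim(r/R)^{1/C_0}.\label{E:qs}
\end{gather}
If $\diam\np(U)=1$, then $\sigma(t,1)\approx1$ for $t\in U$.
\end{lemma}

\begin{proof}
We have $\np(t+h)-\np(t)=Qh$, where $Q$ is an average of Hessians and so has eigenvalue ratios at most $\Lambda$. This gives the first inequality. In particular $\np$ is injective, so it is a quasiconformal map of $\R^n$. Since $n\ge2$, such maps are quantitatively quasisymmetric \cite[Chapter 11]{Hei}: with $\varrho=|h|/|h'|$,
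\[
|\np(t+h)-\np(t)|\le C_0\max(\varrho^{C_0},\varrho^{1/C_0})\,|\np(t+h')-\np(t)|.
\]
Thus $|\np(t+h)-\np(t)|\approx\sigma(t,|h|)$, and the remaining claims follow.
\end{proof}

The next lemma is standard in the theory of the Monge--Amp\`ere equation \cite{GH,FM}. We include the short proof.

\begin{lemma}\label{L:sections}
Let $\varphi$ be $K$-balanced.
\begin{enumerate}
\item[(a)] For $s\ge1$, $s^{1+1/K}D(t,t+h)\le D(t,t+sh)\le s^{1+K}D(t,t+h)$.
\item[(b)] $D(t,t-h)\lesssim D(t,t+h)$.
\item[(c)] If $u,u'\in S_\eta(t)$, then $|(\np(u)-\np(t))\cdot(u'-t)|\lesssim\eta$ and $D(u,u')\lesssim\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(s)=D(t,t+sh)$. Then $sf'(s)-f(s)=D(t+sh,t)$ lies between $f(s)/K$ and $Kf(s)$. Integrating gives (a). For (b),
\[
D(t,t-h)\lesssim D(t-h,t)\le D(t-h,t+h)\lesssim D(t+h,t-h)\lesssim D(t+h,t)\lesssim D(t,t+h).
\]
For (c), let $z=\pm(u'-t)$. By the convexity of $D(t,\cdot)$, together with (a) and (b),
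\[
(\np(u)-\np(t))\cdot z\le D(t,u+z)\le\tfrac12D(t,2u-t)+\tfrac12D(t,t+2z)\lesssim\eta.
\]
Finally, $D(u,u')=D(t,u')-D(t,u)-(\np(u)-\np(t))\cdot(u'-u)$.
\end{proof}

We record some consequences. By (a), $\varphi$ grows superlinearly, so $\np$ is onto, and
\begin{equation}\label{E:dilate}
L^{\frac1{1+K}}B_\eta(t)\subset B_{L\eta}(t)\subset LB_\eta(t)\qquad(L\ge1).
\end{equation}
By (c), $D$ satisfies a quasi-triangle inequality. So if $S_\eta(u)$ meets $S_\eta(t)$, then $S_\eta(u)\subset S_{C\eta}(t)$, and by (b) also $B_\eta(u)\subset CB_\eta(t)$.

Call a function $a$ \emph{$\delta$-smooth} if $|(h_1\cdot\nabla)\cdots(h_m\cdot\nabla)a(t)|\lesssim_m1$ for all $m\ge0$, all $t$, and all $h_1,\dots,h_m\in B_\delta(t)$. An $\eta$-smooth function is $\delta$-smooth for every $\delta\le\eta$.

Given $\delta>0$, take a maximal family of disjoint sections $S_{c\delta}(t_i)$, with $c$ small. Then the $S_{\delta/2}(t_i)$ cover $\R^n$. By comparing volumes, each $S_\delta(t_i)$ meets only $O(1)$ of the $S_\delta(t_j)$. By John's theorem, (b) and \eqref{E:dilate}, there is an affine normalization in which $S_\delta(t_i)$ is comparable to a unit ball about $t_i$, and $S_{\delta/2}(t_i)$ lies at distance $\gtrsim1$ from its boundary. Hence there is a partition of unity by nonnegative $\delta$-smooth functions $\chi_i$ supported in $S_\delta(t_i)$. We call it the \emph{partition at height $\delta$}.

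\section{Necessary Conditions}\label{S:nec}

\emph{Necessity of $(\frac1p,\frac1q)\in\Delta$ in Theorem \ref{T:affine}}: Testing on large cubes gives $q\ge p$. If $E$ is a ball of small radius $r$ about the origin, then $\cA\chi_E\gtrsim_\varphi r^n$ on a set of measure $\gtrsim_\varphi r$. This forces $n+\frac1q\ge\frac{n+1}p$. The third side of $\Delta$ follows by duality.

\emph{Necessity of \eqref{E:knapp} in Theorem \ref{T:euclid}}: Let $S=S_\eta(t)\subset G$. The convex set $R:=\{(u,\ell_t(u)+v):u\in S,\ 0\le v\le\eta\}$ contains $\gamma(S)$, so $\cT_G(R-R,R)\ge|S||R|$. Also $|R-R|\approx|R|=\eta|S|$ and $\frac2p-1=\frac\beta{\beta+1}$. The restricted weak type estimate therefore bounds $|S|$ by a constant times $(\eta|S|)^{\frac\beta{\beta+1}}$, which is \eqref{E:knapp}.

\section{A Two-Sided Method of Refinements}\label{S:refine}

In this section $\varphi\in C^2$ is convex, and $G$ is a bounded Borel set on which $\omega\ge\kappa>0$. Then $b(t,h)>0$ for $t\in G$ and $h\neq0$, so $\np$ is injective on $G$.

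Let $\vartheta:G\to\R^n$ be an auxiliary map, which will be $\np$ or an approximation to it. For $\bt=(t_0,\dots,t_k)\in G^{k+1}$, let $W(\bt)$ and $\widetilde W(\bt)$ be the $n\times k$ matrices with columns
\[
w_i=\np(t_i)-\np(t_0),\qquad\tilde w_i=\vartheta(t_i)-\vartheta(t_0).
\]
For $s\in\R^k$, define
\[
\Psi_k(\bt,s):=\big(\gamma(t_1)-\gamma(t_0),\dots,\gamma(t_k)-\gamma(t_0),\ \np(t_0)+\widetilde W(\bt)s\big).
\]
The source and the target both have dimension $(n+1)k+n$. For $\tau\ge0$, let $\cG_k$ be the set of $\bt\in G^{k+1}$ such that $|W(\bt)s|>\tau|s|$ for all $s\ne0$.

\begin{condition}\label{Cond}
For $1\le k\le n$, the map $\Psi_k$ is injective on $\cG_k\times[-\frac1H,\frac1H]^k$.
\end{condition}

For $k=0$ this holds automatically, since $\Psi_0=\np$.

\begin{proposition}\label{P:core}
Let $I:=\cT_G(E,F)>0$, and suppose Condition \ref{Cond} holds with $H\ge1$. Suppose also one of the following:
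\begin{enumerate}
\item[(A)] $\tau=0$ and $\vartheta=\np$;
\item[(B)] $\varphi$ is $\Lambda$-quasiconformal, $\diam\np(G)\le1$, $\vartheta$ is Borel with finite range, $|\vartheta-\np|\le c_1\tau$, and $0<\tau\le c_1(\kappa I/|E|)^n$, where $c_1=c_1(n,\Lambda)$ is small.
\end{enumerate}
Then $\kappa I^{n+2}\lesssim H^n(|E||F|)^{n+1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Jacobian.} Put $Q:=D^2\varphi(t_0)^{-1}$ and $J(\bt):=\omega(t_0)\det(W^TQW)$. We claim that for $\bt\in\cG_k$ and every symmetric convex body $\Sigma\subset\R^k$,
\begin{equation}\label{E:jac}
\int_\Sigma|\det D\Psi_k(\bt,s)|\,ds\gtrsim|\Sigma|\,J(\bt).
\end{equation}
In case (B), the derivative is computed separately on each of the finitely many sets where $\widetilde W$ is constant. On each of them $\Psi_k$ is the restriction of a $C^1$ map, so the area formula applies.

Use the variables $t_0$, $t_i-t_0$ and $s$, and let $\zeta$ be the last component of $\Psi_k$. Then
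\[
\det D\Psi_k=\pm\det\begin{pmatrix}W^T&0\\ \partial_{t_0}\zeta&\widetilde W\end{pmatrix}.
\]
The matrix $\partial_{t_0}\zeta$ is affine in $s$ and equals $D^2\varphi(t_0)$ at $s=0$. So the Jacobian is a polynomial in $s$ of degree at most $n$, whose value at $0$ is $\pm\omega(t_0)\det(W^TQ\widetilde W)$. In case (A) this is $\pm J(\bt)$. In case (B) its modulus is comparable to $J(\bt)$, because
\[
\|(W^TQW)^{-1}W^TQ(\widetilde W-W)\|\lesssim\Lambda^{1/2}c_1.
\]
Now \eqref{E:jac} follows from John's theorem and the equivalence of norms on polynomials of bounded degree.

\emph{Step 2: a random configuration.} Put
\[
G_y:=\{t\in G:y+\gamma(t)\in F\},\qquad G^x:=\{t\in G:x-\gamma(t)\in E\}.
\]
Choose $(y,t_0)$ uniformly from $\{(y,t):y\in E,\ t\in G_y\}$, which has measure $I$, and put $x:=y+\gamma(t_0)$. Let $M:=20(n+1)$. Given $(y,t_0)$, choose independently $t_1,\dots,t_M$ uniformly from $G_y$, and $t_1',\dots,t_M'$ uniformly from $G^x$.

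Then $y$ has density $|G_y|/I$ on $E$, and $x$ has density $|G^x|/I$ on $F$. Given $y$, the points $t_0,t_1,\dots,t_M$ are independent and uniform in $G_y$. Given $x$, the points $t_0,t_1',\dots,t_M'$ are independent and uniform in $G^x$, and the $t_j'$ are independent of $(t_0,\dots,t_M)$. Put
\[
\xi_i:=\np(t_i),\quad\xi_j':=\np(t_j'),\quad w_i:=\xi_i-\xi_0,\quad w_j':=\xi_j'-\xi_0,
\]
\[
Z:=\sum_{i=2}^M[-1,1](\xi_i-\xi_1),\qquad Z':=\sum_{j=2}^M[-1,1](\xi_j'-\xi_1').
\]
Given $y$, each $\xi_i$ has density at most $(\kappa|G_y|)^{-1}$, and similarly for the $\xi_j'$ given $x$. So almost surely $Z$ and $Z'$ are symmetric convex bodies. Each of the following events has probability at least $\frac9{10}$.

(i) $|G_y|\ge I/(20|E|)$ and $|G^x|\ge I/(20|F|)$. This is immediate from the densities of $y$ and $x$.

(ii) $\xi_0\in\xi_1+Z$ and $\xi_0\in\xi_1'+Z'$. To see this, choose among $\xi_0,\dots,\xi_M$ the vertices of a simplex of maximal volume, breaking ties at random. By exchangeability, $\xi_0$ is chosen with probability $\frac{n+1}{M+1}\le\frac1{20}$. If it is not chosen, then by maximality it is an affine combination of the chosen points with coefficients in $[-1,1]$, so $\xi_0-\xi_1\in Z$. The same argument applies to $Z'$.

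(iii) In case (B), $|\det(w_1,\dots,w_n)|\gtrsim(\kappa I/|E|)^n$. Indeed, condition on $y$ and on $\xi_0,\dots,\xi_{i-1}$, where $i\le n$. Since $\diam\np(G)\le1$, the vector $w_i$ lies within distance $r$ of the span of $w_1,\dots,w_{i-1}$ with probability $\lesssim r/(\kappa|G_y|)$. Take $r=c\kappa I/|E|$, and recall that $|G_y|\ge I/(20|E|)$ with probability at least $\frac{19}{20}$.

\emph{Step 3: two inequalities.} Fix $0\le k\le n$ and distinct indices $i_1,\dots,i_k\in\{1,\dots,M\}$, and let $\bt=(t_0,t_{i_1},\dots,t_{i_k})$. Define
\begin{align*}
\Sigma(\bt)&:=\{s\in[-\tfrac1H,\tfrac1H]^k:\widetilde W(\bt)s\in Z'\},\\
X&:=|G_y|^k\,J(\bt)\,\frac{|\Sigma(\bt)|}{|Z'|}\,\mathbf 1\{\bt\in\cG_k,\ \xi_0\in\xi_1'+Z'\}.
\end{align*}
Condition on $x$ and on the $t_j'$. Then $\bt$ has density $|G^x|^{-1}|G_y|^{-k}$ on the set where $t_0\in G^x$ and all $t_{i_\nu}\in G_y$, with $y=x-\gamma(t_0)$. Let $\Omega$ be the part of this set where the indicator in $X$ equals $1$. By Condition \ref{Cond}, $\Psi_k$ maps $\{(\bt,s):\bt\in\Omega,\ s\in\Sigma(\bt)\}$ injectively into $(F-x)^k\times(\xi_1'+2Z')$. By \eqref{E:jac},
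\[
\int_\Omega J(\bt)|\Sigma(\bt)|\,d\bt\lesssim|F|^k|Z'|.
\]
So the conditional expectation of $X$ is $\lesssim|F|^k/|G^x|$, and $\mathbb EX\lesssim|F|^{k+1}/I$.

Now exchange the roles of $x$ and $y$. For $\bt'=(t_0,t_{j_1}',\dots,t_{j_l}')$, define $\Sigma'(\bt')$ and $X'$ in the same way, with $G^x,Z,\xi_1$ in place of $G_y,Z',\xi_1'$. The image of $\Psi_l$ then lies in $(y-E)^l\times(\xi_1+2Z)$, and so $\mathbb EX'\lesssim|E|^{l+1}/I$.

There are $O(1)$ choices of indices. By Markov's inequality, we can therefore fix one configuration in which (i)--(iii) hold and, for all choices of indices,
\begin{equation}\label{E:X}
X\lesssim|F|^{k+1}/I,\qquad X'\lesssim|E|^{l+1}/I.
\end{equation}

\emph{Step 4: the choice of indices.} Among the $2M$ vectors $w_i,w_j'$, choose $n$ whose determinant has the largest modulus $V>0$. Say that $k$ of them are unprimed and $l=n-k$ are primed. These indices determine $\bt$ and $\bt'$. Put $W=W(\bt)$, $W'=W(\bt')$ and $B=(W,W')$.

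The least singular value of $B$ exceeds $\tau$. This is clear in case (A). In case (B) the columns have length at most $1$, so the least singular value is $\gtrsim V\gtrsim\tau/c_1$ by (iii). Thus $\bt\in\cG_k$ and $\bt'\in\cG_l$.

By maximality and Cramer's rule, every $w_j'$ lies in $B[-1,1]^n$, so $Z'\subset2MB[-1,1]^n$. Put $\widetilde B=(\widetilde W(\bt),W')$. Since $\|B^{-1}(\widetilde B-B)\|\le\frac12$, we have $|\det\widetilde B|\approx V$, and $Y:=\widetilde B^{-1}Z'$ is a symmetric convex subset of $[-C,C]^n$. By the Brunn--Minkowski inequality, its largest section parallel to the first $k$ axes is the central one, $Y_0=\{s:\widetilde W(\bt)s\in Z'\}$. Hence $|Z'|\lesssim V|Y_0|$. Also $(CH)^{-1}Y_0\subset\Sigma(\bt)$. The same reasoning applies on the other side, so
\[
\frac{|\Sigma(\bt)|}{|Z'|}\gtrsim\frac1{H^kV},\qquad\frac{|\Sigma'(\bt')|}{|Z|}\gtrsim\frac1{H^lV}.
\]
By Fischer's inequality for the positive definite matrix $B^TQB$,
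\[
J(\bt)J(\bt')\ge\omega(t_0)^2\det(B^TQB)=\omega(t_0)V^2\ge\kappa V^2.
\]
Multiplying the two inequalities in \eqref{E:X} and using (i) and (ii), we obtain
\[
\Big(\frac I{|E|}\Big)^k\Big(\frac I{|F|}\Big)^l\frac\kappa{H^n}\lesssim XX'\lesssim\frac{|F|^{k+1}|E|^{l+1}}{I^2}.
\]
Since $k+l=n$, this is the claimed estimate.
\end{proof}

To verify Condition \ref{Cond}, suppose that $\Psi_k(\bt,s)=\Psi_k(\bt^*,s^*)$. Comparing the first $k$ components gives $t_i^*=t_i+h$ for a single vector $h$, with $\varphi(t_i+h)-\varphi(t_i)$ independent of $i$. So Lemma \ref{L:chords} applies to each pair $t_0,t_i$. If $h=0$, then $s=s^*$, because $\widetilde W$ has rank $k$ on $\cG_k$ in both cases. It remains to exclude $h\ne0$. Pairing the last components with $h$ gives
\begin{equation}\label{E:collision}
b(t_0,h)=\sum_{i=1}^k\big(s_i\,h\cdot\tilde w_i-s_i^*\,h\cdot\tilde w_i^*\big).
\end{equation}

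\begin{proof}[Proof of Theorem \ref{T:chord}]
Take $\vartheta=\np$ and $\tau=0$. By Lemma \ref{L:chords} and the hypothesis, $|h\cdot w_i|$ and $|h\cdot w_i^*|$ are at most $Hb(t_0,h)$. If all $|s_i|,|s_i^*|\le\frac1{4nH}$, then \eqref{E:collision} gives $b(t_0,h)\le\frac12b(t_0,h)$, so $h=0$. Thus Condition \ref{Cond} holds with $4nH$ in place of $H$, and Proposition \ref{P:core} applies.
\end{proof}

\section{Decomposition and Conclusion of the Quasiconformal Case}\label{S:decomp}

In this section $\varphi$ is $\Lambda$-quasiconformal and $\diam\np(U)=1$.

\begin{lemma}\label{L:decomp}
Let $\tau\in(0,\frac12)$ and $\epsilon\in(0,1)$. There are a Borel map $\vartheta:U\to\R^n$ with finite range and $|\vartheta-\np|\le c_1\tau$, and a partition of $U$ into $\lesssim_\epsilon\tau^{-\epsilon}$ Borel sets $G$, each of which satisfies Condition \ref{Cond} with $H\lesssim_\epsilon\tau^{-\epsilon}$.
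\end{lemma}

\begin{proof}
Tile $\R^n$ by half-open cubes of side $\rho:=c_2\tau$, where $c_2\le c_1/\sqrt n$ is a small constant. Let $\vartheta(t)$ be the center of the cube containing $\np(t)$. Then $|\tilde w_i-w_i|\le\sqrt n\rho$. Color the cubes with $2^n$ colors so that distinct cubes of one color are at distance at least $\rho$.

Put $r_m:=2\sqrt n\,\tau^{\epsilon m/C_0}$. By Lemma \ref{L:qc}, there is $m_*\lesssim_\epsilon1$ such that $\sigma(t,r_{m_*})<\rho$ for all $t\in U$. For $0\le m\le m_*$, the values $\sigma(t,r_m)$ lie in $\lesssim_\epsilon\log\frac1\tau$ dyadic intervals. Partition $U$ according to these intervals, for all $m\le m_*$, and according to the color of the cube containing $\np(t)$. The number of pieces is $\lesssim_\epsilon(\log\frac1\tau)^{m_*+1}\lesssim_\epsilon\tau^{-\epsilon}$. By \eqref{E:qs}, each piece $G$ satisfies
\begin{equation}\label{E:profile}
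\sigma(u,r)\le H_0\,\sigma(t,r)\qquad(t,u\in G,\ r_{m_*}\le r\le2\sqrt n),
\end{equation}
where $H_0:=C\tau^{-\epsilon}$.

Let $H$ be a large multiple of $H_0$. Suppose that two points of $\cG_k\times[-\frac1H,\frac1H]^k$ have the same image under $\Psi_k$, with $h\ne0$ as above.

\underline{Case 1}: $\vartheta(t_j+h)\ne\vartheta(t_j)$ for some $0\le j\le k$. The two cubes have the same color, so $\sigma(t_j,|h|)\ge\rho$, and hence $|h|>r_{m_*}$. By \eqref{E:profile}, $\rho$ and all the $\sigma(t_i,|h|)$ are at most $H_0\sigma(t_0,|h|)$. Lemma \ref{L:chords} and \eqref{E:mono} give
\[
|h\cdot\tilde w_i|+|h\cdot\tilde w_i^*|\lesssim H_0|h|\,\sigma(t_0,|h|)\approx H_0\,b(t_0,h).
\]
This contradicts \eqref{E:collision}.

\underline{Case 2}: $\vartheta(t_i+h)=\vartheta(t_i)$ for all $i$. Then $\widetilde W(\bt^*)=\widetilde W(\bt)$, so
\[
z:=\np(t_0+h)-\np(t_0)=\widetilde W(\bt)(s-s^*),\qquad|z|\ge\tfrac\tau2|s-s^*|.
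\]
Also $b(t_i,h)\le\sqrt n\rho|h|$ for all $i$, so $|h\cdot\tilde w_i|\lesssim\rho|h|$ by Lemma \ref{L:chords}. Hence
\[
b(t_0,h)=h\cdot z\lesssim\rho|h||s-s^*|\lesssim c_2|h||z|.
\]
For small $c_2$ this contradicts \eqref{E:mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:level}]
We may assume $I>0$. Put $u:=\kappa I/|E|$, and note that $u\le\kappa|U_\kappa|\le|\np(U)|\lesssim1$. Apply Lemma \ref{L:decomp} with exponent $\epsilon':=\frac\epsilon{2n(2n+2)}$ and with $\tau:=c_\epsilon u^{2n}$, where $c_\epsilon$ is small. Intersecting the pieces with $U_\kappa$ preserves Condition \ref{Cond}. One of the resulting sets $G$ has $I':=\cT_G(E,F)\gtrsim_\epsilon\tau^{\epsilon'}I$. Since $n\epsilon'\le\frac12$,
\[
(\kappa I'/|E|)^n\gtrsim_\epsilon\tau^{1/2}u^n=c_\epsilon^{-1/2}\tau,
\]
with implicit constant independent of $c_\epsilon$. So hypothesis (B) holds if $c_\epsilon$ is small enough, and Proposition \ref{P:core} gives
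\[
\kappa I^{n+2}\lesssim_\epsilon\tau^{-(2n+2)\epsilon'}(|E||F|)^{n+1}\lesssim_\epsilon u^{-\epsilon}(|E||F|)^{n+1}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{T:affine}.

\section{A Majorant in the Balanced Case}\label{S:major}

From now on $\varphi$ is $K$-balanced. Let $\mu_G$ be the push-forward of $\chi_G\,dt$ under $\gamma$, so that $\cT_Gf=\mu_G*f$.

\begin{proposition}\label{P:major}
Let $\eta,s>0$, and let $G$ be a bounded Borel set with $|S_\eta(t)|\le s$ for all $t\in G$. Then there is a finite real measure $k$ on $\R^{n+1}$ such that
\[
\mu_G\le C\eta^{-1}dx+k,\qquad|\widehat k(\xi,\lambda)|\lesssim s\,|\eta\lambda|^{-c}\,\mathbf 1\{|\eta\lambda|\ge1\}.
\]
\end{proposition}

Let $a$ be the sum of those members of the partition at height $\eta$ whose supports meet $G$. Then $a$ is $\eta$-smooth and compactly supported, $\chi_G\le a\le1$, and $|S_\eta(t)|\lesssim s$ on $\supp a$.

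For $\delta\le\eta$, use the partition at height $\delta$ to define $\varphi_\delta:=\sum_i\chi_i\ell_{t_i}$. Then $|\varphi-\varphi_\delta|\le\delta$. On $S_\delta(t_i)$ we have $\varphi_\delta-\ell_{t_i}=\sum_j\chi_j(\ell_{t_j}-\ell_{t_i})$. This sum has $O(1)$ nonzero terms, and each affine factor is $O(\delta)$ on $S_\delta(t_i)$. So $\delta^{-1}(\varphi_\delta-\ell_{t_i})$ is $\delta$-smooth there.

\begin{lemma}\label{L:osc}
Let $N:=\lceil n(1+K)\rceil+1$. If $\delta\le\eta$, $0<|\lambda|\delta\le1$ and $\zeta\in\R^n$, then
\[
\Big|\int a(t)e^{-i\lambda(\varphi_\delta(t)-\zeta\cdot t)}dt\Big|\lesssim(|\lambda|\delta)^{-N}(\delta/\eta)^{\frac n{1+K}}s.
\]
\end{lemma}

\begin{proof}
Insert the partition at height $\delta$, and put
\[
L_i:=\delta^{-1}\sup_{h\in B_\delta(t_i)}|(\np(t_i)-\zeta)\cdot h|.
\]
After the affine normalization of $S_\delta(t_i)$, the function $a\chi_ie^{-i\lambda(\varphi_\delta-\ell_{t_i})}$ is a bump with bounded derivatives. The remaining phase is affine, with frequency of size $\approx|\lambda|\delta L_i$. So the $i$th term is
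\[
\lesssim|S_\delta(t_i)|(1+|\lambda|\delta L_i)^{-N}\le(|\lambda|\delta)^{-N}|S_\delta(t_i)|(1+L_i)^{-N}.
\]

Write $\zeta=\np(t_*)$. We claim that if $L\ge1$ and $L_i\le L$, then $D(t_i,t_*)\le L^{1+K}\delta$. Write $t_*=t_i+rh$ with $r\ge0$ and $D(t_i,t_i+h)=\delta$. The claim is clear if $r\le1$. If $r\ge1$, Lemma \ref{L:sections}(a) gives
\[
r^{1+1/K}\delta\le D(t_i,t_*)\le(\zeta-\np(t_i))\cdot rh\le rL\delta.
\]
So $r\le L^K$, and the claim follows.

Consequently, the sections $S_\delta(t_i)$ that meet $\supp a$ and have $L_i\le L$ all lie in one section $S_{CL^{1+K}\delta}(t)$ with $t\in\supp a$. By bounded overlap and \eqref{E:dilate}, their total measure is $\lesssim L^{n(1+K)}(\delta/\eta)^{\frac n{1+K}}s$. Summing over dyadic $L$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:major}]
Let $\mu$ be the push-forward of $a\,dt$ under $\gamma$, so that $\mu_G\le\mu$. Fix a real Schwartz function $\phi$ on $\R$ whose Fourier transform equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\phi_j(v):=2^j\eta^{-1}\phi(2^jv/\eta)$ and $\psi_j:=\phi_j-\phi_{j-1}$. As distributions,
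\[
\mu=a(t)\phi_0(v-\varphi(t))+\sum_{j\ge1}a(t)\psi_j(v-\varphi(t)).
\]
The first term is $O(\eta^{-1})$. Let $\theta:=\frac n{2N(1+K)}$, let $c_3\le\frac12$ be a small constant, and define
\[
\delta_j:=c_32^{-(1+\theta)j}\eta,\qquad k_j(t,v):=a(t)\psi_j(v-\varphi_{\delta_j}(t)).
\]
The function $\widehat{k_j}$ is supported where $2^{j-1}\le|\eta\lambda|\le2^{j+1}$. There $|\lambda|\delta_j\approx c_32^{-\theta j}$, so Lemma \ref{L:osc} gives
\begin{equation}\label{E:kj}
|\widehat{k_j}|\lesssim_{c_3}2^{-\frac{jn}{2(1+K)}}s.
\end{equation}
By the mean value theorem,
\[
|a(t)\psi_j(v-\varphi(t))-k_j(t,v)|\le a(t)\nu_j(v-\varphi(t)),\qquad
\nu_j(v):=\frac{Cc_32^{-\theta j}\,2^j\eta^{-1}}{(1+2^j|v|/\eta)^2}.
\]
Regard $\nu:=\sum_j\nu_j(v)\,dv$ as a positive measure on the vertical axis, and fix $c_3$ so that its mass is at most $\frac12$. The errors are summable in $L^1$, so $k':=\sum_jk_j$ is a finite real measure, and
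\[
\mu\le C\eta^{-1}dx+k'+\nu*\mu.
\]
Since $\nu\ge0$, this inequality can be iterated. The mass of $\nu^{*m}*\mu$ tends to $0$, and therefore
\[
\mu\le2C\eta^{-1}dx+k,\qquad k:=\sum_{m\ge0}\nu^{*m}*k'.
\]
Finally $|\widehat k|\le2|\widehat{k'}|$, and \eqref{E:kj} gives the stated bound.
\end{proof}

\section{Conclusion of the Balanced Case}\label{S:concl}

\begin{proof}[Proof of Theorem \ref{T:euclid}]
The converse was proved in Section \ref{S:nec}. For the estimate, we may assume by monotone convergence that $G$ is bounded. After multiplying $\varphi$ by a constant, we may assume $A=1$.

For $m\in\Z$, put $\eta_m:=2^{-m(p-1)}$. Since $p-1=\frac1{2\beta+1}$,
\[
2^m\eta_m^{-1}=2^{mp},\qquad2^m\eta_m^\beta=2^{mp/2}.
\]
For each $m$ there are a measure $k_m$ and a function $\theta_m$ with
\[
\mu_G\le C\eta_m^{-1}dx+k_m,\qquad|\widehat{k_m}(\xi,\lambda)|\lesssim\eta_m^\beta\theta_m(\lambda),\qquad\sum_m\theta_m(\lambda)\lesssim1.
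\]
Indeed, if $\eta_m^\beta\le|G|$, we use Proposition \ref{P:major} with $s=\eta_m^\beta$ and $\theta_m=|\eta_m\lambda|^{-c}\mathbf 1\{|\eta_m\lambda|\ge1\}$. Otherwise we take $k_m=\mu_G$ and $\theta_m=|G|\eta_m^{-\beta}$.

Let $f,g\ge0$ with $\|f\|_p=\|g\|_p=1$. Put $E_i:=\{2^i\le f<2^{i+1}\}$, $F_j:=\{2^j\le g<2^{j+1}\}$, $f_i:=2^{ip/2}\chi_{E_i}$ and $g_j:=2^{jp/2}\chi_{F_j}$. Then $\sum_i\|f_i\|_2^2\le1$ and $\sum_j\|g_j\|_2^2\le1$. Using the majorant with $m=i+j$ on the pair $(E_i,F_j)$, we get
\[
\langle\cT_Gf,g\rangle\lesssim\sum_{i,j}2^{(i+j)p}|E_i||F_j|+\iint\sum_{i,j}\theta_{i+j}(\lambda)\,|\widehat{f_i}|\,|\widehat{g_j}|\,d\xi\,d\lambda.
\]
The first sum is at most $1$. By Young's inequality for sequences, the integrand is $\lesssim(\sum_i|\widehat{f_i}|^2)^{1/2}(\sum_j|\widehat{g_j}|^2)^{1/2}$. By Cauchy--Schwarz and Plancherel, its integral is $\lesssim1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sublevel}]
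Fix $\eta,s>0$, and let $G:=\{t:|S_\eta(t)|\le s\}$. For a section $S=S_\eta(t)$, Lemma \ref{L:sections}(c) and John's theorem give
\[
\int_S\omega=|\np(S)|\lesssim\eta^n/|S|.
\]
So if $|S|\gtrsim s$, then $\omega\lesssim\eta^n/s^2$ on at least half of $S$. The complement of $G$ is covered by the sections of the partition at height $\eta$ that meet it. These have measure $\gtrsim s$ and bounded overlap. Allowing constants to depend on the one in the hypothesis, we obtain $|\R^n\setminus G|\lesssim(\eta^n/s^2)^{1/m}$.

Apply Proposition \ref{P:major} to the bounded subsets of $G$, and the trivial estimate to $\R^n\setminus G$. This gives
\[
\cT_{\R^n}(E,F)\lesssim\frac{|E||F|}\eta+s(|E||F|)^{1/2}+\Big(\frac{\eta^n}{s^2}\Big)^{1/m}|F|.
\]
Let $q:=n+2+m$ and $Y:=|E|^{\frac{n+1}q}|F|^{1-\frac1q}$. With $\eta=|E||F|/Y$ and $s=Y(|E||F|)^{-1/2}$, each of the three terms equals $Y$.
\end{proof}

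\end{document}
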